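\documentclass{llncs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}
\begin{document}
\pagestyle{headings}
\title{A Short Proof of the Constant Factor Approximation for Boxicity of
Circular Arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Boxicity of Circular Arc Graphs}
\institute{}
\maketitle

\begin{abstract}
The boxicity of a graph is the least dimension in which it is an intersection
graph of axis parallel boxes. For a circular arc graph with $n$ vertices, $m$
edges and boxicity $k\ge1$, Adiga, Babu and Chandran showed how to find a box
representation of dimension at most $2k+1$, and of dimension at most $k+2$ when
a normal circular arc model is given. Their algorithms take $O(mn+n^2)$ time for
the dimension and $O(mn+kn^2)$ time for the representation. We give a short
direct proof of these results. A single table, filled in by a three term
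recurrence on the end points of the arcs, supplies both a formula for the boxes
and a subgraph that certifies the lower bound. No structure theory is needed,
and the running time drops to $O(n^2)$ in all cases, including the time to write
down the representation.
\end{abstract}

\section{Introduction}
\textbf{Boxicity: }
A box representation of dimension $d$ of a graph $G$ is a list of $d$ interval
graphs on $V(G)$ whose edge sets intersect in $E(G)$. The least possible $d$ is
the boxicity $box(G)$, a parameter due to Roberts \cite{Roberts}. Deciding
whether $box(G)\le2$ is NP-complete \cite{Krat}, and unless $NP=ZPP$ no
polynomial time algorithm approximates boxicity within a factor of
$n^{1-\epsilon}$, for any $\epsilon>0$ \cite{CLN}.

\medskip\noindent\textbf{Circular Arc Graphs: }
A circular arc (CA) model of $G$ assigns an arc of a circle to each vertex, so
that two vertices are adjacent exactly when their arcs meet. A graph with such a
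model is a CA graph. A model is \emph{normal} if no two of its arcs together
cover the circle, and \emph{proper} if none of its arcs properly contains
another. The boxicity of CA graphs is unbounded, since they include the
complements of perfect matchings.

Adiga, Babu and Chandran \cite{ABC} proved the approximation guarantees (a) and
(b) below by a reduction to co-bipartite CA graphs. They solve that case by
combining a characterization of Feder, Hell and Huang \cite{FHH}, a theorem of
Abueida, Busch and Sritharan on chain covers \cite{ABS}, and Yannakakis'
correspondence between chain covers and boxicity \cite{Yan}. For the running
time, they orient an auxiliary graph on the non-edges transitively and analyze
two amortized procedures, one to color it and one to enlarge the color classes.
We know of no later proof of their results.

\medskip\noindent\textbf{The results proved in this paper are the following,}
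where $k=box(G)$ and $n=|V(G)|$.
\begin{enumerate}
\item[(a)] Given a CA graph $G$, one can compute a box representation of
dimension at most $2k+1$. For $k\ge1$ this is a $(2+\frac1k)$-factor
approximation.
\item[(b)] Given a normal CA model of $G$, one can compute a box representation
of dimension at most $k+2$. For proper CA graphs no model needs to be given.
\item[(c)] Both computations take $O(n^2)$ time. The bounds in \cite{ABC} are
$O(mn+n^2)$ for the dimension alone and $O(mn+kn^2)$ for the representation,
where $m=|E(G)|$.
\end{enumerate}
Lemma~\ref{table} replaces the three structural theorems, the auxiliary graph and
both amortized procedures. The only outside results used for (a)--(c) are the
linear time algorithms that construct a CA model of a CA graph \cite{McC} and a
proper model of a proper CA graph \cite{DHH}.

Several of the ideas are not new. The choice of the points at which the circle
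is cut, and the one or two extra interval graphs obtained by cutting it, are
taken from \cite{ABC}. Lemma~\ref{lower} is the standard argument behind Roberts'
bound for the complement of a perfect matching. Ranking objects by the longest
chain below them is Mirsky's method \cite{Mirsky}. It was applied to induced
matchings and chain covers of convex bipartite graphs in \cite{YCM,BES,KR}, and
it underlies the coloring in \cite{ABC}. Complements of co-bipartite CA graphs
are the two-directional orthogonal ray graphs \cite{STU}. Soto and Telha
\cite{ST} view the edges of these graphs as rectangles, and Takaoka, Tayu and
Ueno \cite{TTU} find maximum weight induced matchings in them in
$O(n^2+m\log n)$ time. Longest chains of rectangles are studied by Felsner,
M\"uller and Wernisch \cite{FMW}, and our recurrence has the form of the one for
longest common subsequences \cite{WF}. What we add is to rank the pairs of end
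points instead of the non-edges, and to read the interval models directly from
these ranks by formula (\ref{model}).

\section{Preliminaries}
\subsection{Notations}
Throughout, $G=(V,E)$ has $n$ vertices and boxicity $k$. A \emph{non-edge} is a
pair of distinct non-adjacent vertices. A supergraph of $G$ on $V$
\emph{separates} a non-edge $uv$ if $u$ and $v$ are non-adjacent in it. Thus a
box representation is a list of interval supergraphs that together separate all
the non-edges. Arcs are closed, and no single arc is the whole circle.

For a point $z$ of the circle, let $J_z$ be the interval graph obtained as
follows. Cut the circle open at $z$, keep the arcs that avoid $z$ as intervals,
and replace each arc through $z$ by the whole segment. Then $J_z$ is a supergraph
of $G$, and it separates every non-edge whose two arcs avoid $z$.

\subsection{An End Point Numbering Scheme for Circular Arc Graphs}\label{num}
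Fix a CA model of $G$ and a point $p$ of the circle. By lengthening the arcs
slightly, we may assume that the $2n$ end points are distinct from each other and
from $p$. This does not change which pairs of arcs meet, which pairs cover the
circle, or which arcs contain $p$. Sort the end points clockwise from $p$ and
place them at positions $1,\dots,2n$. Let $l_v<r_v$ be the positions of the two
end points of the arc of $v$.

Let $A$ be the clique of vertices whose arcs contain $p$. The arc of a vertex
$b\notin A$ is $[l_b,r_b]$. The arc of a vertex $a\in A$ is the complement of the
open interval $(l_a,r_a)$, which we call its \emph{gap}. The two arcs are
disjoint exactly when the first lies in the gap of the second. Hence, for
$a\in A$ and $b\notin A$,
\begin{equation}\label{nonedge}
 ab\notin E \iff l_a<l_b \ \text{ and }\ r_b<r_a .
\end{equation}

\section{Separating the Non-edges at a Clique in Quadratic Time}
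\begin{definition}
A \emph{co-matching} of size $t$ in $G$ consists of distinct vertices
$a_1,\dots,a_t$, $b_1,\dots,b_t$ such that the $a_i$ form a clique, and
$a_ib_j\notin E$ if and only if $i=j$.
\end{definition}

\begin{lemma}\label{table}
Let $A$ be as in Section~\ref{num} and let $B\subseteq V\setminus A$. In $O(n^2)$
time one can compute an integer $t\ge0$ and models of interval supergraphs
$I_1,\dots,I_t$ of $G$ such that
\begin{enumerate}
\item $G$ has a co-matching of size $t$ with all $a_i\in A$ and all $b_i\in B$;
\item every non-edge between $A$ and $B$ is separated by some $I_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a table $f(x,y)$, for integers $0\le x,y\le2n$, by $f(x,0)=f(0,y)=0$ and
\begin{equation}\label{rec}
 f(x,y)=\max\{\,f(x-1,y),\ f(x,y-1),\ f(l_a,r_b)+1\,\},
\end{equation}
where the third term is present only if $(x,y)=(l_b,r_a)$ for a non-edge $ab$
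with $a\in A$ and $b\in B$. There is at most one such non-edge, and
(\ref{nonedge}) gives $l_a<x$ and $r_b<y$. So the table can be filled in row by
row, in constant time per cell. It is nondecreasing in both arguments. Put
$t=f(2n,2n)$.

\smallskip\noindent\textbf{The co-matching.}
Start at $(2n,2n)$ and keep moving to a cell whose term attains the maximum in
(\ref{rec}), until a coordinate is $0$. The value of $f$ drops by one at each
jump from a cell $(l_b,r_a)$ to $(l_a,r_b)$, and is unchanged by the other moves.
So there are $t$ jumps. Let $a_t b_t,\dots,a_1b_1$ be their non-edges, in the
order in which they are used. The coordinates never increase along the way, so
for $i<j$ we have $l_{b_i}\le l_{a_j}$ and $r_{a_i}\le r_{b_j}$. By
(\ref{nonedge}), both $a_jb_i$ and $a_ib_j$ are edges. In particular
$a_i\ne a_j$ and $b_i\ne b_j$. This proves 1.

\smallskip\noindent\textbf{The interval graphs.}
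For $1\le i\le t$ and $1\le x\le2n$, let
\[
 h_i(x)=\bigl|\{\,y\in\{1,\dots,2n\}: f(x,y)<i\,\}\bigr|+\frac1{x+1}.
\]
Since $f$ is nondecreasing in $x$, the function $h_i$ is strictly decreasing.
Since $f$ is nondecreasing in $y$, an integer $y\in\{1,\dots,2n\}$ satisfies
$y<h_i(x)$ if $f(x,y)<i$, and $y>h_i(x)$ otherwise. Define $I_i$ by assigning
\begin{equation}\label{model}
\begin{aligned}
 &\bigl[\,\min\{r_a,h_i(l_a)\},\ 2n+1\,\bigr] &&\text{to each } a\in A,\\
 &\bigl[\,0,\ \max\{r_b,h_i(l_b)\}\,\bigr] &&\text{to each } b\in B,
\end{aligned}
\end{equation}
and $[0,2n+1]$ to every other vertex. Two of these intervals can be disjoint only
if they belong to some $a\in A$ and $b\in B$. They are disjoint exactly when the
maximum is less than the minimum, that is, when
\[
 r_b<r_a,\qquad h_i(l_b)<h_i(l_a),\qquad r_b<h_i(l_a),\qquad h_i(l_b)<r_a .
\]
The second inequality is equivalent to $l_a<l_b$, so the first two say that
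$ab\notin E$. Hence $I_i$ is a supergraph of $G$. The last two say that
\[
 f(l_a,r_b)<i\le f(l_b,r_a).
\]
By (\ref{rec}), every non-edge $ab$ between $A$ and $B$ satisfies this with
$i=f(l_a,r_b)+1\le t$. This proves 2.

Finally, $t\le n$ by 1. For each $x$, one scan of the nondecreasing sequence
$f(x,1),\dots,f(x,2n)$ yields all of $h_1(x),\dots,h_t(x)$ in $O(n)$ time. So all
the models are written down in $O(n^2)$ time.
\qed
\end{proof}

To picture the proof, draw a non-edge $ab$ as the rectangle
$[l_a,l_b]\times[r_b,r_a]$. The co-matching is a longest chain of rectangles
rising to the right. The function $h_i$ follows the falling staircase along which
$f$ first reaches $i$, and $I_i$ separates the non-edges whose rectangles this
staircase crosses.

\section{Constant Factor Approximation for the Boxicity of CA Graphs}
The next lemma provides the lower bound for both algorithms.

\begin{lemma}\label{lower}
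If $G$ has a co-matching of size $t$, then $t\le2k$. If its vertices
$b_1,\dots,b_t$ also form a clique, then $t\le k$.
\end{lemma}
\begin{proof}
Take a model of any interval supergraph of $G$, and identify the vertices with
their intervals. If $b_i$ lies entirely to the left of $a_i$, then $a_i$ starts
strictly later than every other $a_j$, because $a_j$ meets $b_i$. This can hold
for only one $i$. Symmetrically, $b_j$ lies entirely to the right of $a_j$ for at
most one $j$. If both cases occur, then a common point of $a_i$ and $a_j$ lies
strictly between $b_i$ and $b_j$, so $b_ib_j$ is a non-edge. Thus the supergraph
separates at most two of the non-edges $a_1b_1,\dots,a_tb_t$, and at most one if
$b_1,\dots,b_t$ form a clique. A box representation must separate all $t$ of
them.
\qed
\end{proof}

\subsection*{Approximation Algorithm}
\begin{algorithm}[ht]
\LinesNumbered\DontPrintSemicolon
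\caption{Boxes for an arbitrary CA graph}\label{alg1}
\KwIn{A CA graph $G$}
\KwOut{A box representation of dimension at most $2k+1$}
Construct a CA model, pick a point $p$, and number the end points from $p$\;
Obtain $I_1,\dots,I_t$ from Lemma~\ref{table} with $B=V\setminus A$\;
Return $I_1,\dots,I_t,J_p$\;
\end{algorithm}

\begin{theorem}\label{general}
Algorithm~\ref{alg1} returns a box representation of $G$ of dimension at most
$2k+1$ in $O(n^2)$ time.
\end{theorem}
\begin{proof}
All the returned graphs are interval supergraphs of $G$. No non-edge lies inside
the clique $A$. The non-edges inside $B$ are separated by $J_p$, and those between
$A$ and $B$ by $I_1,\dots,I_t$. By Lemmas~\ref{table} and~\ref{lower}, the
dimension $t+1$ is at most $2k+1$. Constructing the model takes $O(n+m)$ time
\cite{McC}, and the remaining steps take $O(n^2)$ time.
\qed
\end{proof}

\section{Additive $2$ Approximation for the Boxicity of Normal CA Graphs}
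As in \cite{ABC}, it is enough that the model be normal at one point. Call $p$
\emph{good} if no two arcs through $p$ cover the circle. In a normal model every
point is good.

\begin{algorithm}[ht]
\LinesNumbered\DontPrintSemicolon
\caption{Boxes from a model with a good point}\label{alg2}
\KwIn{A CA model of $G$ and a good point $p$}
\KwOut{A box representation of dimension at most $k+2$}
Number the end points from $p$\;
Let $q=\frac12+\max\bigl(\{0\}\cup\{l_a:a\in A\}\bigr)$\;
Let $B$ be the set of vertices whose arcs contain $q$\;
Obtain $I_1,\dots,I_t$ from Lemma~\ref{table} with this $B$\;
Return $I_1,\dots,I_t,J_p,J_q$\;
\end{algorithm}

\begin{theorem}\label{normal}
Algorithm~\ref{alg2} returns a box representation of $G$ of dimension at most
$k+2$ in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Since $p$ is good, any two gaps meet, so $l_a<r_c$ for all $a,c\in A$. Hence $q$
lies in every gap. It follows that $B\subseteq V\setminus A$, and
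Lemma~\ref{table} applies. A non-edge with no end in $A$ is separated by $J_p$,
and one with no end in $B$ is separated by $J_q$. Any other non-edge runs between
$A$ and $B$, and is separated by some $I_i$. As $B$ is a clique,
Lemmas~\ref{table} and~\ref{lower} give $t\le k$. The running time is dominated by
that of Lemma~\ref{table}.
\qed
\end{proof}

\begin{corollary}
Given a proper CA graph $G$, a box representation of dimension at most $k+2$ can
be computed in $O(n^2)$ time.
\end{corollary}
\begin{proof}
Construct a proper model in $O(n+m)$ time \cite{DHH}. If two arcs cover the
circle, then an arc disjoint from one of them would be properly contained in the
other. So both belong to universal vertices. Deleting all universal vertices
therefore leaves a normal model, and it does not increase the boxicity. Apply
Theorem~\ref{normal} to this model, and in each dimension give the deleted
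vertices an interval containing all the others.
\qed
\end{proof}

\begin{remark}
The intermediate results of \cite{ABC} on co-bipartite CA graphs are not needed
above, but they also follow. In any CA model of a co-bipartite graph, there are
two points such that every arc contains one of them \cite{Tucker,LS}. Take one of
these points as $p$. Then $B=V\setminus A$ is a clique, so by Lemmas~\ref{table}
and~\ref{lower} the list $I_1,\dots,I_t$ is an optimal box representation.

Moreover, let $a,c\in A$ and $b,d\in B$, and let $ab$ and $cd$ be non-edges with
$l_a<l_c$. They induce a $2K_2$ in the complement of $G$ exactly when
$ad,cb\in E$. By (\ref{nonedge}), this holds exactly when $r_a<r_d$ and
$l_b<l_c$. These two inequalities define a strict partial order on the non-edges.
So the auxiliary graph of \cite{ABC}, which joins two non-edges when they induce
such a $2K_2$, is a comparability graph.
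\end{remark}

\end{document}
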